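# COMPOSITE FUNCTIONS OF GENERIC SMOOTH MAPPINGS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The composite function problem of Thom and Glaeser asks when a $\mathcal C^\infty$ function whose Taylor series factor through a mapping $\varphi$ can be written $g\circ\varphi$, with $g$ of class $\mathcal C^\infty$. For proper mappings, the answer is positive if $\varphi$ is analytic and generically a submersion (Glaeser [14]), if $\varphi$ is Nash (Tougeron [26]), and if $\varphi$ is analytic with Nash subanalytic image (Bierstone and Milman [5]). For an arbitrary proper analytic mapping, Bierstone, Milman and Pawłucki [10] found a solution $g$ in each finite differentiability class. A $\mathcal C^\infty$ solution always exists precisely when the image is formally semicoherent [7], and this can fail [24]. Biborski [3] extended that equivalence to quasianalytic mappings.

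Much less is known when $\varphi$ is only $\mathcal C^\infty$. There are results in one variable, such as [18]. Stable mappings have polynomial local models, but they are dense only in Mather's nice dimensions [20]. Some hypothesis is certainly needed: $f(x)=xe^{-1/x^2}$ factors formally, but not smoothly, through $\varphi=f^3$.

We prove here that the answer is positive for almost every $\mathcal C^\infty$ mapping, in all dimensions. Moreover, it remains positive for every semiproper mapping that can be constructed from a generic one, whatever its rank.

Write $\hat f_a\in\mathbb R[[x]]$ for the Taylor series of $f$ at $a$, and put $\hat\varphi_a^*(G)=G(\hat\varphi_a-\varphi(a))$ for $G\in\mathbb R[[y]]$. "Smooth" means $\mathcal C^\infty$.

**Definition 1.1.** *Let $\varphi:M\to N$ be smooth. A function $f\in\mathcal C^\infty(M)$ is formally composite with $\varphi$ if, for each $b\in\varphi(M)$, there is a formal series $G$ such that $\hat f_a=\hat\varphi_a^*(G)$ for all $a\in\varphi^{-1}(b)$. The mapping $\varphi$ has the composite function property if every such $f$ belongs to $\varphi^*\mathcal C^\infty(N)$.*

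This property implies that $\varphi^*\mathcal C^\infty(N)$ is closed in $\mathcal C^\infty(M)$.

**Theorem 1.2.** *Let $M$ be a compact manifold, $N$ any manifold, and $p\ge0$. There is a residual set of smooth families $\varphi:M\times[0,1]^p\to N$ in which every member $\varphi(\cdot,t)$ has the composite function property.*

In this sense, the exceptional mappings have infinite codimension. The theorem comes from an explicit condition, introduced in one variable by Le Gal [19].

**Definition 1.3.** *Let $O\subset\mathbb R^d$ be open. A smooth mapping $u=(u_1,\dots,u_e):O\to\mathbb R^e$ is strongly transcendental if, for every finite set $C\subset O$, there is $r$ such that the numbers*
$$\partial^\alpha u_j(c)\qquad(c\in C,\ |\alpha|>r,\ 1\le j\le e)$$
*are algebraically independent over $\mathbb Q$.*

The condition is residual, and holds almost surely for a nondegenerate Gaussian field (Proposition 2.2). Fix such a mapping $u$. Let $\mathcal Q$ be the smallest class of smooth germs, at all points of all $\mathbb R^m$, which contains the germs of real polynomials and of the $u_j$, and is closed under:

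- (a) composition;
- (b) inversion of germs of diffeomorphisms;
- (c) division, which takes a germ $f$ at $a$ to $\big(f(x)-f(x_1,\dots,x_{m-1},a_m)\big)/(x_m-a_m)$.

A *$\mathcal Q$-mapping* is a mapping whose components have all their germs in $\mathcal Q$. A set is *definable* if it is definable, with parameters, in the expansion of the real field by the restrictions of $\mathcal Q$-functions to compact boxes. Since (a)–(c) preserve local definability, the restrictions of $u$ alone give the same sets.

**Theorem 1.4.** *Every semiproper $\mathcal Q$-mapping $\varphi:\Omega\to\mathbb R^n$, where $\Omega\subset\mathbb R^m$ is open, has the composite function property. If a formally composite function $f$ is flat on $\varphi^{-1}(Z)$, where $Z\subset\varphi(\Omega)$ is closed and definable, then $f=g\circ\varphi$ with $g$ smooth and flat on $Z$.*

Here *semiproper* means that $\varphi(\Omega)$ is closed and that each of its compact subsets is the image of a compact set. Mappings of class $\mathcal Q$ need not themselves be generic. They include $\operatorname{grad}u_1$, the Gauss mapping of the graph of $u_1$, and all polynomial expressions in the derivatives of $u$.

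Let $Z\subset X$ be closed subsets of $\mathbb R^n$. As in [10], $\mathcal C^k(X;Z)$ denotes the restrictions to $X$ of the $\mathcal C^k$ functions that are $k$-flat on $Z$, and $\mathcal C^{(\infty)}(X;Z)=\bigcap_{k<\infty}\mathcal C^k(X;Z)$. The *formal local ideal* $\mathcal F_b(X)$ consists of the series $\hat g_b$, where $g$ is smooth and $g(y)=O(|y-b|^l)$ on $X$ for every $l$.

**Theorem 1.5.** *Let $Z\subset X$ be compact definable subsets of $\mathbb R^n$. Then:*

1. *$\mathcal C^{(\infty)}(X;Z)=\mathcal C^\infty(X;Z)$.*
2. *$X$ is formally semicoherent: it has a finite partition into definable smooth manifolds, on each of which $\mathcal F_b(X)$ is generated by finitely many series whose coefficients are definable smooth functions of $b$.*
3. *$X$ has a uniform Chevalley estimate: for each $k$ there is $l$ such that, if $b\in X$, $g$ is smooth and $g(y)=O(|y-b|^{l+1})$ on $X$, then $\hat g_b\in\mathcal F_b(X)+(y)^{k+1}$.*

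Bierstone and Milman [8] contrast two meanings of tameness: o-minimality, and the differential properties just listed. The subanalytic sets have the first but not, in general, the second. The sets generated by a generic smooth function have both.

The algebraic result behind these theorems is Theorem 4.2. For analytic $u$, it takes the following form.

**Theorem 1.6.** *Suppose that $u$ is analytic and strongly transcendental. Then, for every $\mathcal Q$-mapping $\varphi$ and every point $a$, the ideal $\operatorname{Ker}\hat\varphi_a^*$ is generated by convergent series.*

This is the conclusion of Gabrielov's rank theorem [13], without the rank hypothesis that is needed for general analytic mappings. That hypothesis does fail in $\mathcal Q$. If $d=e=1$, the Osgood mapping $(x_1,x_1x_2,x_1u(x_2))$ has generic rank $2$, but its components have no formal relation where $x_1=0$.

**Corollary 1.7.** *Let $\varphi:\Omega\to\mathbb R^n$ be a proper $\mathcal Q$-mapping, $A$ a $p\times q$ matrix of $\mathcal Q$-functions on $\Omega$, and $f\in\mathcal C^\infty(\Omega)^p$. If the system $f=A\cdot(g\circ\varphi)$ has a formal solution along each fibre of $\varphi$, then it has a solution $g\in\mathcal C^\infty(\mathbb R^n)^q$.*

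The main new argument is in §§3–4. A germ $\varphi$ of class $\mathcal Q$ involves the values of $u$ at finitely many arguments $h(x)$. The high derivatives of $u$ can be varied freely by derivations of the field $\mathbb R$. Applying these derivations to a formal relation, we find that each argument $h$ which actually enters the relation is integral over the formal image of $\varphi$. Once these arguments are adjoined to $\varphi$, all formal relations are accounted for by polynomial ones.

*Remark 1.8.* The o-minimality of generic smooth functions is due to Grigoriev [16], and Proposition 2.3 adapts Le Gal's argument [19] to several variables. The use of Kähler differentials goes back to Ax [1]. Eisenstein series were used to study families of morphisms in [2]. The passage from formal to smooth solutions in §§5–6 follows the scheme of [5, 7, 10] (see also [3]); we give it in full.

*Remark 1.9.* Our condition is sufficient, not necessary. We do not claim that the residual set in Theorem 1.2 contains an open dense set. Nor do we treat the more general systems $f=A\cdot(g\circ\varphi)+B\cdot h$ of [6].

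## 2. STRONGLY TRANSCENDENTAL MAPPINGS

**Lemma 2.1.** *Let $u$ be strongly transcendental, $C\subset O$ finite, and $\mathbf k\subset\mathbb R$ a finitely generated field. For all large $r$, the derivatives of $u$ of orders $>r$ at the points of $C$ are algebraically independent over the field generated by $\mathbf k$ and those of orders $\le r$.*

*Proof.* Let $r_0$ be given by Definition 1.3, and adjoin to $\mathbf k$ the derivatives of orders $\le r_0$. Let $\mathbf k_r$ be generated over $\mathbb Q$ by those of orders in $(r_0,r]$. The transcendence degree of $\mathbf k\mathbf k_r$ over $\mathbf k_r$ is finite and nonincreasing, hence eventually constant. For large $r<r'$, the extensions $\mathbf k\mathbf k_{r'}/\mathbf k\mathbf k_r$ and $\mathbf k_{r'}/\mathbf k_r$ therefore have the same transcendence degree. $\square$

**Proposition 2.2.** *The strongly transcendental mappings are residual in $\mathcal C^\infty(O,\mathbb R^e)$, for both the compact-open and the Whitney $\mathcal C^\infty$ topologies. A smooth Gaussian field whose finite jets at finitely many distinct points always have a nondegenerate joint distribution is almost surely strongly transcendental.*

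*Proof.* Let $J_{s,r}u$ be the mapping that sends an $s$-tuple of distinct points of $O$ to the list of all derivatives of $u$ of orders $\le r$ at these points. Its source has dimension $sd$. Its target contains countably many algebraic subsets defined over $\mathbb Q$ of codimension $>sd$. Each is a countable union of compact pieces of submanifolds of codimension $>sd$.

By the multijet transversality theorem [15, II.4.13], $J_{s,r}u$ avoids all these sets, for all $s,r$, when $u$ lies in a residual set. This holds for both topologies, since avoiding a compact piece on a compact set of tuples is an open condition in both.

The same avoidance holds almost surely in the Gaussian case. Indeed, a compact set of tuples is covered by $O(\varepsilon^{-sd})$ balls of radius $\varepsilon$. The $\varepsilon$-neighbourhood of a compact piece has volume $O(\varepsilon^{sd+1})$, and the densities of $J_{s,r}u$ are locally uniformly bounded. So the probability of meeting the piece, with a given bound on the local Lipschitz constant of $J_{s,r}u$, is $O(\varepsilon)$, and hence zero.

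Take such a $u$, and $s$ distinct points. The number of derivatives of orders $\le r$ at these points exceeds their transcendence degree by at most $sd$. The excess is nondecreasing in $r$, so it is eventually constant. All subsequent derivatives are algebraically independent. $\square$

For example, if the $\xi_\alpha$ are independent standard Gaussian variables, the entire function $\sum\xi_\alpha x^\alpha/\sqrt{\alpha!}$ is almost surely strongly transcendental.

From now on, $u$ is strongly transcendental. Let $\mathcal Q_a$ be the ring of germs of class $\mathcal Q$ at $a$. It is stable under differentiation: apply (c) to $f(x_1,\dots,x_i+t,\dots,x_m)$ and put $t=0$. Inverting $(x,y)\mapsto(x,xy)$ shows that $1/x$ is of class $\mathcal Q$ where $x\neq0$. By induction on the construction, each element of $\mathcal Q_a$ is represented by a $\mathcal Q$-function near $a$.

**Proposition 2.3** (cf. [19]). *If $f\in\mathcal Q_a$ and $\hat f_a=0$, then $f=0$.*

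*Proof.* Let $\mathcal V(C,r)$ be the space of smooth mappings $v:O\to\mathbb R^e$ such that $v-u$ is $r$-flat on the finite set $C$. Give it the compact-open $\mathcal C^\infty$ topology. Polynomial mappings are dense in it, by Weierstrass approximation and Hermite interpolation.

We claim that, for each $f\in\mathcal Q_a$, there are $C$, $r$, a finitely generated field $\mathbf k\subset\mathbb R$, a ball $U$ centred at $a$, and a continuous mapping $v\mapsto f_v\in\mathcal C^\infty(U)$, defined near $u$ in $\mathcal V(C,r)$, with these properties:

1. $f_u$ represents $f$, and $f_v$ is analytic when $v$ is polynomial.
2. Each $\partial^\beta f_v(a)$ is a fixed polynomial over $\mathbf k$ in the numbers $\partial^\alpha v_j(c)$, where $c\in C$ and $|\alpha|>r$.

The claim is clear for polynomials and for the $u_j$. It persists when $C$ and $r$ are enlarged, provided that finitely many numbers are adjoined to $\mathbf k$. For finitely many germs, we can therefore use the same $C,r,\mathbf k$, and we can assume that their $1$-jets at the base points do not depend on $v$.

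Now perform (a), (b) or (c) for each $v$. After shrinking the balls and the neighbourhood of $u$, the result is defined on a fixed ball, depends continuously on $v$, and satisfies (1). For (b), this is the inverse function theorem. For (c), use the expression
$$\int_0^1(\partial_mf_v)\big(x_1,\dots,x_{m-1},a_m+t(x_m-a_m)\big)\,dt.$$
The new Taylor coefficients are polynomials in the old ones and, in case (b), in the reciprocal of the Jacobian determinant at the base point, which is constant. This proves the claim.

By Lemma 2.1, we can also assume that the numbers $\partial^\alpha u_j(c)$, $|\alpha|>r$, are algebraically independent over $\mathbf k$. If $\hat f_a=0$, the polynomials in (2) are then zero. Thus $f_v=0$ for polynomial $v$ near $u$, and $f_u=0$ by continuity. $\square$

So $\mathcal Q$ is a quasianalytic class in the sense of [9, 25]. In particular, $\mathcal Q_a$ is a domain. We will use the following known properties of such classes.

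**(2.4)** The definable sets form a polynomially bounded o-minimal structure with smooth cell decomposition [25].

**(2.5)** A definable smooth function on a cell vanishes identically if it is flat at one point [22]. Łojasiewicz's inequality holds for continuous definable functions on compact sets. Every connected compact definable set is *$r$-regular* for some $r$: any two of its points $b,b'$ are joined in it by a curve of length $\le\mathrm{const}\,|b-b'|^{1/r}$. See [12, §4] and [4, §3].

**(2.6)** Every compact definable set $\Gamma$ is a finite union of sets $\psi([-1,1]^p)$, where the $\psi$ are $\mathcal Q$-mappings from $\mathbb R^p$ into $\Gamma$.

Indeed, by [23], $\Gamma$ is a finite union of images of $(-1,1)^p$ under $\mathcal Q$-mappings defined near $[-1,1]^p$. It suffices to substitute $2t/(1+t^2)$ for each variable $t$.

**(2.7)** Let $W\not\equiv0$ be a $\mathcal Q$-function on $\mathbb R^p$. Then $[-1,1]^p$ is covered by finitely many sets $\pi(B)$, where $\pi$ is a $\mathcal Q$-mapping on an open box $V$, $B\subset V$ is a compact box, and $W\circ\pi$ is a monomial times a nowhere vanishing smooth function [9, §5].

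## 3. CONTACT FORMS

For an algebra $\mathcal A$ over a field $\mathbf k$, let $\Omega_{\mathcal A/\mathbf k}$ be the module of Kähler differentials. It is meant in the purely algebraic sense, so that the $dx_i$ need not generate $\Omega_{\mathcal Q_a/\mathbb R}$. For $f\in\mathcal Q_a$, put
$$\delta f=df-\sum_i(\partial_if)\,dx_i\ \in\ \Omega_{\mathcal Q_a/\mathbb R}.$$
Then $\delta$ is a derivation that vanishes on polynomials. If $\psi$ is a germ of a $\mathcal Q$-mapping, the chain rule gives
$$\delta(g\circ\psi)=\psi^*\delta g+\sum_i\big((\partial_ig)\circ\psi\big)\,\delta\psi_i.\tag{3.1}$$

Let $h$ be a germ at $a$ of a $\mathcal Q$-mapping into $O$. Its *contact forms* are
$$\theta_{h,\alpha,j}=h^*\delta(\partial^\alpha u_j)=d\big((\partial^\alpha u_j)\circ h\big)-\sum_{i=1}^d\big((\partial^{\alpha+(i)}u_j)\circ h\big)\,dh_i,$$
where $(i)$ is the $i$th unit multiindex. For a finite set $H$ of such germs, let $\Theta_0(H)$ be the submodule generated by the contact forms of all $h\in H$. Put
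$$\Theta(H)=\{\omega:\ c\,\omega\in\Theta_0(H)\text{ for some nonzero }c\in\mathcal Q_a\}.$$

**Lemma 3.2.** *Let $\psi$ be a germ of a $\mathcal Q$-mapping with $\psi(a')=a$. Then $\psi^*\Theta(H)\subset\Theta(H\circ\psi)$.*

*Proof.* Clearly $\psi^*\Theta_0(H)\subset\Theta_0(H\circ\psi)$. Consider the Lie derivatives, given by
$$\mathcal L_i(f\,dg)=(\partial_if)\,dg+f\,d(\partial_ig).$$
They commute. They also preserve $\Theta_0(H)$, because
$$\mathcal L_i\theta_{h,\alpha,j}=\sum_k(\partial_ih_k)\,\theta_{h,\alpha+(k),j}.$$

Suppose that $c\,\omega\in\Theta_0(H)$, where $c\ne0$. By Proposition 2.3, there is $\beta$ such that $(\partial^\beta c)\circ\psi\ne0$. Choose it with $|\beta|$ minimal. By Leibniz's formula,
$$\big((\partial^\beta c)\circ\psi\big)\,\psi^*\omega=\psi^*\mathcal L^\beta(c\,\omega)\in\Theta_0(H\circ\psi).\qquad\square$$

Say that $H$ is *adapted* to a germ of a mapping $\varphi$ if $\delta f\in\Theta(H)$ whenever $f$ is a component of $\varphi$ or of some $h\in H$.

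**Proposition 3.3.** *Every germ of a $\mathcal Q$-mapping has a finite adapted set.*

*Proof.* A union of sets adapted to the components is adapted to the mapping. We use induction on the construction of a germ. The empty set is adapted to a polynomial, and $\{\mathrm{id}\}$ is adapted to $u_j$.

(a) If $H$ is adapted to $g$ and $H'$ to $\psi$, then $(H\circ\psi)\cup H'$ is adapted to $g\circ\psi$, by (3.1) and Lemma 3.2.

(b) Let $H$ be adapted to $\psi$, and let $\chi=\psi^{-1}$. Apply (3.1) to $\psi_i\circ\chi=x_i$. Since the Jacobian matrix is invertible, Lemma 3.2 gives $\delta\chi_k\in\Theta(H\circ\chi)$ for all $k$. Applying (3.1) to each $h\circ\chi$, we see that $H\circ\chi$ is adapted to $\chi$.

(c) Put $f_0(x)=f(x_1,\dots,x_{m-1},a_m)$. The quotient $q$ satisfies $(x_m-a_m)\,\delta q=\delta f-\delta f_0$. So a set adapted to both $f$ and $f_0$ is adapted to $q$. $\square$

*Remark 3.4.* Let $H$ be adapted to $\varphi$ at $a_0$. This is expressed by finitely many identities
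$$c\,\delta f=\sum_{h,\alpha,j}c_{h,\alpha,j}\,\theta_{h,\alpha,j},\qquad c\ne0.\tag{3.5}$$
Kähler differentials commute with filtered direct limits. The identities therefore already hold in $\Omega_{\mathcal A/\mathbf k}$, for a finitely generated field $\mathbf k\subset\mathbb R$ and a finitely generated $\mathbf k$-algebra $\mathcal A\subset\mathcal Q_{a_0}$ that contains all the functions occurring in them.

By Proposition 2.3, we can regard $\mathcal A$ as an algebra of $\mathcal Q$-functions on a ball $U$ about $a_0$, with $h(U)\subset O$ for all $h\in H$. We call $(U,H,\mathbf k,\mathcal A)$ an *adapted chart* for $\varphi$. At every $a\in U$, Taylor expansion is injective on $\mathcal A$. In particular, $\hat c_a\ne0$, and the series $\hat h_a$, $h\in H$, are distinct.

## 4. IDEALS OF RELATIONS

We begin with a form of Fatou's lemma on linear recurrences.

**Lemma 4.1.** *Let $K\subset A\subset\mathbb F$, where $K$ and $\mathbb F$ are fields of characteristic zero and $A$ is a Noetherian ring. Let $p_1,\dots,p_s\in\mathbb F^d$ be distinct, and let*
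$$\ell(v)=\sum_{i=1}^s\sum_{|\alpha|\le\rho}c_{i\alpha}\,\partial^\alpha v(p_i),\qquad v\in\mathbb F[z],$$
*where $z=(z_1,\dots,z_d)$ and $c_{i\alpha}\in\mathbb F$. Suppose that $\ell(J)\subset A$ for an ideal $J\subset K[z]$. If $p_1$ is not a zero of $J$ and some $c_{1\alpha}\neq0$, then the coordinates of $p_1$ are integral over $A$.*

*Proof.* The functionals $v\mapsto\partial^\alpha v(p_i)$, $|\alpha|\le\rho$, are linearly independent. Their span $V=\bigoplus V_i$ is an $\mathbb F[z]$-module, with $(q\ell)(v)=\ell(qv)$. A polynomial $q$ acts invertibly on $V_i$ if $q(p_i)\ne0$.

Let $\mathcal M\subset V$ consist of the functionals that map $A[z]$ into $A$. It is an $A[z]$-module. Evaluation on a suitable finite set of monomials is injective on $V$, and embeds $\mathcal M$ in a finite free $A$-module. Thus $\mathcal M$ is finite over $A$. By the Cayley–Hamilton theorem, for each $k$ there is a monic polynomial $Q$ over $A$ such that $Q(z_k)\mathcal M=0$.

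Take $q\in J$ with $q(p_1)\ne0$. Then $q\ell$ belongs to $\mathcal M$ and has a nonzero component in $V_1$. Hence $Q(z_k)$ vanishes at $p_1$. $\square$

Let $\mathcal O$ be a domain containing $\mathbb Q$, with field of fractions $K$. The ring of *Eisenstein series* in the variables $w$ is
$$E_w=\bigcup_{0\ne\eta\in\mathcal O}\mathcal O[1/\eta][[w]]\ \subset\ K[[w]].$$
Formal Weierstrass division requires the inversion of only one coefficient, so it can be carried out in $E_w$. The usual consequences follow:

**(E1)** $E_w$ is a Noetherian, regular, Henselian local ring, with completion $K[[w]]$.

**(E2)** If $I\subset E_{y,z}$ is an ideal and $E_{y,z}/(I+(y))$ has finite dimension over $K$, then $E_{y,z}/I$ is finite over $E_y$.

The ring $E_w$ contains its residue field $K$ and is stable under the $\partial/\partial w_i$. It is therefore excellent [21, Theorem 102]. The completion of an excellent Henselian local domain is a domain [17, 18.9.2]. Hence:

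**(E3)** A prime ideal of $E_w$ generates a prime ideal of $K[[w]]$.

**Theorem 4.2.** *Let $(U,H,\mathbf k,\mathcal A)$ be an adapted chart for $\varphi$, and let $a\in U$. Let $\mathcal O\subset\mathbb R$ be a ring that contains $\mathbf k$, all $\partial^\beta f(a)$ for $f\in\mathcal A$, and all $\partial^\alpha u_j(h(a))$ for $h\in H$. Then the kernel of $\hat\varphi_a^*:K[[y]]\to K[[x]]$ is generated by elements of $E_y$.*

*Proof.* We identify the elements of $\mathcal A$ with their Taylor series at $a$. Let $\mathbb F$ be the field of fractions of $K[[x]]$. The identities (3.5) hold in $\Omega_{\mathbb F/\mathbf k}$.

Let $A$ be the image of $\hat\varphi_a^*$. Let $H'$ be the set of $h\in H$ whose components are all integral over $A$. Put $\psi=(\varphi,(h)_{h\in H'})$, and denote the corresponding formal target variables by $w=(y,z)$, where $z=(z_h)_{h\in H'}$. Let $P$ and $A'$ be the kernel and the image of $\hat\psi_a^*:K[[w]]\to K[[x]]$.

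The prime ideal $P$ contains a monic polynomial over $K[[y]]$ in each of the variables $z$. Therefore $K[[w]]/(P+(y))$ has finite dimension, and $A'$ is finite over $A$.

Take $G\in P$, and put $\omega_i=\hat\psi_a^*(\partial G/\partial w_i)$. The chain rule gives $\sum_i\omega_i\,\partial_k\psi_i=0$ for all $k$. By (3.5), there are $\rho$ and $c_{h,\alpha,j}\in\mathbb F$ such that
$$\sum_i\omega_i\,d\psi_i=\sum_i\omega_i\,\delta\psi_i=\sum_{h\in H}\sum_{|\alpha|\le\rho}\sum_jc_{h,\alpha,j}\,\theta_{h,\alpha,j}.\tag{4.3}$$

*Step 1. We show that $c_{h,\alpha,j}=0$ unless $h\in H'$.*

Put $C=\{h(a):h\in H\}$. Choose $r$ by Lemma 2.1, for the field $\mathbf k'$ generated by $\mathbf k$ and the coordinates of $\varphi(a)$ and of the points of $C$. Let $J$ be the ideal of polynomials over $K$ in $d$ variables that are $r$-flat on $C$.

Let $v_1,\dots,v_e\in J$. By the choice of $r$, and since derivations extend in characteristic zero, there is a derivation $D:K\to K$ that vanishes on $\mathbf k'$ and satisfies
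$$D\big(\partial^\alpha u_j(c)\big)=\partial^\alpha v_j(c)\qquad\text{for all }\alpha,\ j\text{ and }c\in C.$$
Let $D$ act on power series coefficientwise. It extends to a $\mathbf k$-derivation of $\mathbb F$, that is, to a linear form on $\Omega_{\mathbb F/\mathbf k}$.

Applying $D$ to $G(\psi-\psi(a))=0$, we get
$$\sum_i\omega_i\,D\psi_i=-\hat\psi_a^*(DG)\in A'.$$
In the same way,
$$D\big((\partial^\alpha u_j)\circ h\big)=(\partial^\alpha v_j)(h)+\sum_i\big((\partial^{\alpha+(i)}u_j)\circ h\big)\,Dh_i,$$
so the value of $D$ on $\theta_{h,\alpha,j}$ is $(\partial^\alpha v_j)(h)$. Now (4.3) gives
$$\sum_{h,\alpha,j}c_{h,\alpha,j}\,(\partial^\alpha v_j)(h)\in A'\qquad\text{for all }v_1,\dots,v_e\in J.$$

The elements of $H$ are distinct points of $\mathbb F^d$. Suppose that $c_{h,\alpha,j}\ne0$. If $h$ is a zero of $J$, then it is constant, so $h\in H'$. Otherwise, apply Lemma 4.1, with $v_k=0$ for $k\neq j$. The components of $h$ are integral over $A'$, and hence over $A$. Again $h\in H'$.

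*Step 2. We show that the gradients of the elements of $P\cap E_w$ span those of the elements of $P$, over $\mathbb F$.*

Let $\xi$ be the list of the series $(\partial^\alpha u_j)\circ h$, for $h\in H'$ and $|\alpha|\le\rho$. Then $\xi=\hat\psi_a^*(T)$, where $T(w)$ lists the Taylor series of the $\partial^\alpha u_j$ at $h(a)$, in the variables $z_h$. The coefficients of $T$ lie in $\mathcal O$. Put $T'=\hat\psi_a^*(\partial T/\partial w)$. By Step 1, (4.3) can be written, with row vectors $\omega$ and $c$, as
$$(\omega+cT')\,d\psi-c\,d\xi=0.$$

In characteristic zero, the map $\mathbb F\otimes\Omega_{\mathbf k(\psi,\xi)/\mathbf k}\to\Omega_{\mathbb F/\mathbf k}$ is injective. Every linear relation among $d\psi$ and $d\xi$ is therefore a combination of differentials of polynomial relations. So there are polynomials $F_\nu$ over $\mathbf k$ with $F_\nu(\psi,\xi)=0$, and elements $\lambda_\nu\in\mathbb F$, such that
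$$\omega+cT'=\sum_\nu\lambda_\nu\frac{\partial F_\nu}{\partial\psi}(\psi,\xi),\qquad -c=\sum_\nu\lambda_\nu\frac{\partial F_\nu}{\partial\xi}(\psi,\xi).$$
The series $\tilde F_\nu(w)=F_\nu(\psi(a)+w,T(w))$ belong to $P\cap E_w$. Eliminating $c$, we obtain
$$\omega=\sum_\nu\lambda_\nu\,\hat\psi_a^*(\operatorname{grad}\tilde F_\nu),$$
as required.

*Step 3. Conclusion.*

Let $t$ be the height of $P$. By the Jacobian criterion for power series rings in characteristic zero [21, §40], the gradients of the elements of $P$ have rank $t$ modulo $P$. By Step 2, $P_0=P\cap E_w$ contains $t$ elements whose gradients are independent modulo $P$. They form a regular system of parameters of the localization $K[[w]]_P$. Thus $P$ is a minimal prime over $P_0K[[w]]$. By (E3), $P=P_0K[[w]]$.

Put $I=P_0\cap E_y$. By (E2), the injection $E_y/I\to E_w/P_0$ is finite. Its completion
$$K[[y]]/IK[[y]]\longrightarrow K[[w]]/P$$
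is therefore injective. This means that $\operatorname{Ker}\hat\varphi_a^*=IK[[y]]$. $\square$

*Proof of Theorem 1.6.* Take $K=\mathbb R$ in the preceding proof, and replace $E_w$ by the ring $\mathbb R\{w\}$ of convergent series. This ring satisfies (E1)–(E3). It contains the $\tilde F_\nu$, because $u$ is analytic. $\square$

## 5. STRATIFICATION BY THE IDEAL OF RELATIONS

Order $\mathbb N^n$ lexicographically by $(|\alpha|,\alpha_1,\dots,\alpha_n)$. The *initial exponent* of a nonzero series $G=\sum G_\alpha y^\alpha$ is the least $\alpha$ with $G_\alpha\ne0$. We use the formal division theorem [10, Theorem 2.1]: if $R_1,\dots,R_t$ have initial exponents $\alpha^i$, then every series is congruent, modulo the $R_i$, to a series supported in
$$\Delta=\mathbb N^n\setminus\bigcup_i(\alpha^i+\mathbb N^n).$$

Fix a $\mathcal Q$-mapping $\varphi:\Omega\to\mathbb R^n$ and a compact definable set $L\subset\Omega$. For $b\in\varphi(L)$, put
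$$L_b=L\cap\varphi^{-1}(b),\qquad\mathcal R_b=\bigcap_{a\in L_b}\operatorname{Ker}\hat\varphi_a^*\ \subset\ \mathbb R[[y]].$$

**Proposition 5.1.** *Let $Y\subset\varphi(L)$ be nonempty and definable. Outside a definable subset of smaller dimension, $Y$ is a finite disjoint union of definable smooth manifolds $S$, each open in $Y$, with the following properties.*

1. *There are series $R_1(b),\dots,R_t(b)\in\mathcal R_b$ whose coefficients are definable smooth functions of $b\in S$, and whose initial exponents do not depend on $b$. Let $\Delta$ be the corresponding set.*
2. *There is a definable smooth mapping $\sigma=(\sigma_1,\dots,\sigma_s):S\to L^s$, with $\varphi\circ\sigma_\nu=\mathrm{id}$, for which the following holds. For each $\alpha\in\Delta$, there are $l\ge|\alpha|$ and $\mathcal Q$-functions $W,\lambda_{\nu\beta}$ on $\Omega^s$, such that $W\circ\sigma$ is flat at no point of $S$, and*
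$$W(\sigma(b))\,G_\alpha=\sum_\nu\sum_{|\beta|\le l}\lambda_{\nu\beta}(\sigma(b))\,\big(\hat\varphi^*_{\sigma_\nu(b)}G\big)_\beta\tag{5.2}$$
*for all $b\in S$ and all $G\in\mathbb R[[y]]$ supported in $\Delta$.*
3. *For each $b\in S$, the ideal $\mathcal R_b$ contains no nonzero series supported in $\Delta$. Hence the $R_i(b)$ generate $\mathcal R_b$.*

The point is that $S$ does not depend on $\alpha$.

*Proof.* Cover $L$ by finitely many compact boxes, each contained in an adapted chart. Take a smooth cell decomposition of $\{(\varphi(a),a):a\in L\}$ compatible with these boxes and with $Y$. Let $S_0\subset Y$ be a cell of dimension $\dim Y$.

The cells above $S_0$ partition $L\cap\varphi^{-1}(S_0)$ into sets $T_1,\dots,T_s$. Each $T_\nu$ lies in a compact box inside an adapted chart $(U_\nu,H_\nu,\mathbf k_\nu,\mathcal A_\nu)$. Its fibres over $S_0$ are smooth cells, and it has a definable smooth section $\sigma_\nu$.

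Let $\mathcal O$ be the ring of functions on $S_0$ generated by the constants in the $\mathbf k_\nu$ and by all
$$(\partial^\beta f)\circ\sigma_\nu\quad(f\in\mathcal A_\nu),\qquad(\partial^\alpha u_j)\circ h\circ\sigma_\nu\quad(h\in H_\nu).$$
This ring is countable. By (2.5), each nonzero element is flat nowhere, so its zero set is nowhere dense. By Baire's theorem, there is $b_*\in S_0$ at which no nonzero element vanishes. Evaluation at $b_*$ identifies $\mathcal O$ with a subring of $\mathbb R$. Let $K$ be its field of fractions.

(1) Let $\mathcal R\subset K[[y]]$ be the intersection of the kernels of the $\hat\varphi^*_{\sigma_\nu(b_*)}$. Theorem 4.2 applies to each kernel, and $K[[y]]$ is flat over $E_y$. So $\mathcal R$ is generated by $\mathcal R\cap E_y$, which is therefore dense in $\mathcal R$.

The initial exponents of the nonzero elements of $\mathcal R$ form a finite union $\bigcup(\alpha^i+\mathbb N^n)$. By density, there are $0\ne\eta\in\mathcal O$ and $R_i\in\mathcal R\cap\mathcal O[1/\eta][[y]]$ with initial monomials $y^{\alpha^i}$. Let $S$ be the interior in $Y$ of $S_0\setminus\eta^{-1}(0)$. Then $\dim(S_0\setminus S)<\dim Y$. The equations $\hat\varphi^*_{\sigma_\nu}(R_i)=0$ hold in $\mathcal O[1/\eta][[x]]$, so they hold at every $b\in S$.

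We must pass from $\sigma_\nu(b)$ to the whole cell $T_\nu\cap L_b$. Write $R=R_i(b)$, and let $R^l$ be its truncation to degree $l$. On this cell,
$$(\hat\varphi_a^*R)_\beta=\frac1{\beta!}\,\partial^\beta\big(R^l\circ(\varphi-b)\big)(a)\qquad\text{for every }l\ge|\beta|.$$
The right side is $O(|a-\sigma_\nu(b)|^{l+1-|\beta|})$. So the left side is a definable smooth function on the cell, flat at $\sigma_\nu(b)$. It vanishes by (2.5). Thus $R_i(b)\in\mathcal R_b$.

(2) The ideal $\mathcal R$ contains no nonzero series supported in $\Delta$. Let $V_l$ be the space of polynomials over $K$ of degree $\le l$, supported in $\Delta$, whose images under all $\hat\varphi^*_{\sigma_\nu(b_*)}$ lie in $(x)^{l+1}$. The $V_l$ form an inverse system of finite-dimensional spaces whose limit is zero. Hence $G_\alpha=0$ on $V_l$, for some $l\ge|\alpha|$. (This is Chevalley's lemma.)

On polynomials of degree $\le l$ supported in $\Delta$, the linear form $G_\alpha$ is therefore a combination of the forms $(\hat\varphi^*_{\sigma_\nu}G)_\beta$, $|\beta|\le l$. These forms have coefficients in the $\mathbb Q$-subalgebra of $\mathcal O$ generated by the derivatives of $\varphi$ along the $\sigma_\nu$. Solve for the combination over the field of fractions of this subalgebra, and clear denominators. We obtain (5.2), where $W$ and the $\lambda_{\nu\beta}$ are polynomials in derivatives of $\varphi$, and $W\circ\sigma$ is a nonzero element of $\mathcal O$. Terms of $G$ of degree $>l$ contribute to neither side.

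(3) Fix $\alpha\in\Delta$. For $f\in\mathcal C^\infty(\Omega)$, define a smooth function on $\Omega^s$ by
$$\Lambda_f(a_1,\dots,a_s)=\sum_{\nu,\beta}\lambda_{\nu\beta}(a_1,\dots,a_s)\,\frac{\partial^\beta f(a_\nu)}{\beta!}.$$
For $g\in\mathcal C^\infty(\mathbb R^n)$, put $g_\gamma=\partial^\gamma g/\gamma!$. By (5.2),
$$\Lambda_{g\circ\varphi}\circ\sigma=(W\circ\sigma)\,g_\alpha+\sum_{\gamma\notin\Delta,\ |\gamma|\le l}(\mu_\gamma\circ\sigma)\,g_\gamma\qquad\text{on }S,\tag{5.3}$$
where the $\mu_\gamma$ are smooth on $\Omega^s$. If $\hat g_{b_0}$ is supported in $\Delta$, then every $g_\gamma$ in the sum is flat at $b_0$. This is because the complement of $\Delta$ is stable under addition of $\mathbb N^n$.

Now let $b_0\in S$, and let $G\in\mathcal R_{b_0}$ be supported in $\Delta$. By Borel's lemma, choose $g$ with $\hat g_{b_0}=G$. The left side of (5.3) is flat at $b_0$, and so is $(W\circ\sigma)\,g_\alpha|_S$. Since $W\circ\sigma$ is not flat there, $G_\alpha=g_\alpha(b_0)=0$. As $\alpha\in\Delta$ was arbitrary, $G=0$. $\square$

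## 6. PROOFS OF THEOREMS 1.2, 1.4 AND 1.5

We keep the notation of §5.

**Proposition 6.1.** *Let $Z\subset Y\subset\varphi(L)$ be compact and definable. Let $f\in\mathcal C^\infty(\Omega)$ be flat on $L\cap\varphi^{-1}(Z)$. Suppose that, for each $b\in Y$, there is $G\in\mathbb R[[y]]$ such that $\hat f_a=\hat\varphi_a^*(G)$ for all $a\in L_b$. Then there is $g\in\mathcal C^\infty(\mathbb R^n)$, flat on $Z$, such that $f-g\circ\varphi$ is flat on $L\cap\varphi^{-1}(Y)$.*

*Proof.* We use induction on $\dim(Y\setminus Z)$, the case $Y=Z$ being trivial. Apply Proposition 5.1 to $Y\setminus Z$, and let $Y'$ be the complement in $Y$ of the manifolds $S$. Then $Y'$ is compact, contains $Z$, and satisfies $\dim(Y'\setminus Z)<\dim(Y\setminus Z)$. By induction, after subtracting a composite function, we can assume that $f$ is flat on $L\cap\varphi^{-1}(Y')$.

For $b\in S$, let $G(b)$ be the formal solution at $b$ that is supported in $\Delta$. It exists and is unique, by Proposition 5.1(1) and (3). For $b\in Y'$, put $G(b)=0$. We will show that $G$ is a $\mathcal C^\infty$ Whitney field on $Y$.

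Fix $S$, and note that $\overline S\subset S\cup Y'$. For each $b_0\in\overline S$, choose a smooth function $g^{b_0}$ with Taylor series $G(b_0)$ at $b_0$. Take $g^{b_0}=0$ if $b_0\in Y'$. We claim that, for all $\alpha$ and $k$,
$$G_\alpha(b)-g^{b_0}_\alpha(b)=O(|b-b_0|^k),\qquad b\in\overline S.\tag{6.2}$$
If $\alpha\notin\Delta$, then $G_\alpha=0$ on $\overline S$ and $g_\alpha^{b_0}$ is flat at $b_0$, so this is clear.

Let $\alpha\in\Delta$, and take $W$ and $\Lambda_f$ as in §5. Let $\Gamma\subset L^s$ be the closure of $\sigma(S)$, and put $\Phi(a_1,\dots,a_s)=\varphi(a_1)$. Then $\Phi(\Gamma)=\overline S$. Moreover, $\Gamma\cap\Phi^{-1}(S)=\sigma(S)$, and this set is open in $\Gamma$.

Parametrize $\Gamma$ by (2.6), and discard the mappings along which $W$ vanishes identically. The remaining compact images still cover $\Gamma$, because $W\ne0$ on a dense subset. Next apply (2.7). We get finitely many $\mathcal Q$-mappings $\psi:V\to\Gamma$ on open boxes, and compact boxes $B\subset V$, such that the sets $\psi(B)$ cover $\Gamma$ and each $W\circ\psi$ is a monomial times a unit.

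Let $v\in V$ and $b_0=\Phi(\psi(v))$. Then
$$\big(\Lambda_f-W\cdot(g^{b_0}_\alpha\circ\Phi)\big)\circ\psi\quad\text{is flat at }v.\tag{6.3}$$
Indeed, if $b_0\in Y'$, then $\Lambda_f$ is flat at $\psi(v)$ and $g^{b_0}=0$. If $b_0\in S$, then $\psi$ takes its values in $\sigma(S)$ near $v$. In this case (6.3) follows from (5.3), since $f-g^{b_0}\circ\varphi$ is flat on $L_{b_0}$.

By (6.3), $\Lambda_f\circ\psi$ is formally divisible by $W\circ\psi$ at every point of $V$. Since $W\circ\psi$ is a monomial times a unit, there is a smooth quotient $q$ on $V$. Again by (6.3), $q-g^{b_0}_\alpha\circ\Phi\circ\psi$ is flat at every point above $b_0$. Evaluating at these points, for all $b_0$, we find that
$$q=G_\alpha\circ\Phi\circ\psi.$$
Thus $(G_\alpha-g_\alpha^{b_0})\circ\Phi\circ\psi$ is smooth, and flat on $B_0=B\cap(\Phi\circ\psi)^{-1}(b_0)$.

If $B_0\neq\emptyset$, Łojasiewicz's inequality bounds $\operatorname{dist}(v,B_0)$ on $B$ by a constant times a positive power of $|\Phi(\psi(v))-b_0|$. If $B_0=\emptyset$, then $\Phi(\psi(B))$ stays away from $b_0$. This proves (6.2).

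By (6.2), each $G_\alpha$ is continuous on $Y$. It is also differentiable on each $S$, and its derivative along a tangent vector $\tau$ at $b$ is
$$\sum_i\tau_i(\alpha_i+1)\,G_{\alpha+(i)}(b).$$
These derivatives are continuous. The identity is the criterion of [10, Proposition 3.2] for a Whitney field on a manifold. So $G$ is a $\mathcal C^\infty$ Whitney field on $Y\setminus Y'$, and trivially also on $Y'$.

We now use [10, Proposition 3.4]. It states that a continuous field of $kr$-jets on an $r$-regular compact set, which is Whitney on a closed subset and on its complement, truncates to a $\mathcal C^k$ Whitney field. By (2.5), this applies to each component of $Y$, for every $k$. Hence $G$ is a $\mathcal C^\infty$ Whitney field on $Y$. Whitney's extension theorem provides $g$. $\square$

*Proof of Theorem 1.4.* Let $B\subset\mathbb R^n$ be a compact box. Choose a finite union $L$ of compact boxes in $\Omega$ such that $\varphi(L)\supset B\cap\varphi(\Omega)$. Apply Proposition 6.1 to the sets $Z\cap\varphi(L)\subset\varphi(L)$. We get a smooth function $g_B$, flat on $Z\cap B$, such that $f=g_B\circ\varphi$ on $L$.

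Since $f$ is constant on the fibres of $\varphi$, the equality holds on $\varphi^{-1}(B)$. A partition of unity on $\mathbb R^n$ completes the proof. $\square$

*Proof of Theorem 1.5.* By (2.6), there is a $\mathcal Q$-mapping $\varphi$ with $\varphi(\Omega)=\varphi(L)=X$, where $\Omega$ is a finite disjoint union of open boxes and $L\subset\Omega$ is a finite union of compact boxes. (Add dummy variables to make their dimensions equal.)

(1) Let $F\in\mathcal C^{(\infty)}(X;Z)$. Then $f=F\circ\varphi$ is smooth and flat on $\varphi^{-1}(Z)$. Fix $b\in X$. The polynomials $G$ of degree $\le k$ that satisfy $\hat f_a\equiv\hat\varphi^*_a(G)\bmod(x)^{k+1}$ for all $a\in L_b$ form a nonempty finite-dimensional affine space. The inverse limit of these spaces is nonempty. So Proposition 6.1 applies, and gives $F\in\mathcal C^\infty(X;Z)$.

(2) We have $\mathcal F_b(X)\subset\mathcal R_b$, because $\varphi(\Omega)\subset X$. Conversely, suppose that $g\circ\varphi$ is flat on $L_b$. By Łojasiewicz's inequality on $L$, $g(y)=O(|y-b|^l)$ on $X$ for all $l$. Thus $\mathcal F_b(X)=\mathcal R_b$. The assertion follows from Proposition 5.1, by induction on dimension.

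(3) Fix $k$, and apply Proposition 5.1 to a definable set $Y\subset X$. From each $S$, remove the zeros of the finitely many functions $W\circ\sigma$ associated with the $\alpha\in\Delta$, $|\alpha|\le k$. Let $l$ be the largest of the associated integers.

Let $b$ be a remaining point, and suppose that $g(y)=O(|y-b|^{l+1})$ on $X$. Then $\hat\varphi_a^*(\hat g_b)\in(x)^{l+1}$ for all $a\in L_b$. By (5.2), the remainder of $\hat g_b$ on division by the $R_i(b)$ lies in $(y)^{k+1}$. The points of $Y$ not yet treated form a definable set of smaller dimension, so we conclude by induction. $\square$

*Proof of Corollary 1.7.* For row vectors $t\in\mathbb R^p$, put
$$\Psi(x,t)=(\varphi(x),tA(x)),\qquad F(x,t)=t\,f(x).$$
If $G$ is a formal solution of the system at $b$, then $(z_0+z)\cdot G(y)$ is a formal solution of $F=g\circ\Psi$ at $(b,z_0)$.

Let $B$ be a compact box and $L=\varphi^{-1}(B)$. Proposition 6.1 gives a smooth $g$ such that $F-g\circ\Psi$ is flat on $L\times\{0\}$. Differentiating in $t$, we get $f(x)=A(x)\,(\partial g/\partial z)(\varphi(x),0)$ on $L$. Now use a partition of unity on $\mathbb R^n$. $\square$

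*Proof of Theorem 1.2.* Put $I=[0,1]^p$. The assertion is local in the Polish space $\mathcal C^\infty(M\times I,N)$. The composite function property depends only on a neighbourhood of the image. We can therefore replace $N$ by the double of a compact submanifold with boundary, and so assume that $N$ is compact.

By the Nash–Tognoli theorem [11, Chapter 14], we can take $M\subset\mathbb R^{d'}$ and $N\subset\mathbb R^e$ to be nonsingular algebraic sets. Let $\pi$ be the nearest point retraction of a tubular neighbourhood onto $N$. Let $\mathcal U\subset\mathcal C^\infty(\mathbb R^{d'+p},\mathbb R^e)$ be the open set of mappings that send $M\times I$ into this neighbourhood. The mapping
$$\Pi:\mathcal U\to\mathcal C^\infty(M\times I,N),\qquad u\mapsto\pi\circ u|_{M\times I},$$
is continuous and surjective. It is also open. Indeed, restriction to $M\times I$ is open, by the open mapping theorem. A mapping $\varphi'$ near $\Pi(u)$ has a lift near $u|_{M\times I}$: add to $\varphi'$ the component of $u-\pi\circ u$ normal to $N$ at $\varphi'$.

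A continuous open surjection between Polish spaces takes residual sets to residual sets. (The image of a dense $G_\delta$ has the Baire property, and inverse images of meagre sets are meagre.) By Proposition 2.2, it is therefore enough to consider $\varphi=\Pi(u)$, where $u$ is strongly transcendental.

The retraction $\pi$, and the local parametrizations of $M$ inverse to coordinate projections, are obtained from polynomials by operations (a) and (b). Finitely many such parametrizations give a local diffeomorphism $\chi:\Omega\to M$ of class $\mathcal Q$, which maps a compact subset of $\Omega$ onto $M$.

For every $t\in I$, the mapping $\varphi(\cdot,t)\circ\chi:\Omega\to\mathbb R^e$ is semiproper and of class $\mathcal Q$, since $\mathcal Q$ contains all real constants. If $f$ is formally composite with $\varphi(\cdot,t)$, Theorem 1.4 applied to $f\circ\chi$ gives $g\in\mathcal C^\infty(\mathbb R^e)$ such that $f=(g|_N)\circ\varphi(\cdot,t)$. $\square$
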